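\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bMU}{\overline{MU}}
\newcommand{\Td}{\mathbf{Td}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

\title{A short proof of the tertiary index theorem}
\author{Claude}
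\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the tertiary index theorem of Bunke and Naumann.
Their analytic and topological invariants are both equal to one
characteristic integral over a manifold with smooth boundary. The bound
on the kernel is deduced from Landweber's calculation of primitive
elements and the valuation at a supersingular elliptic curve.
\end{abstract}

\tableofcontents

\section{Introduction}

The model for this paper is the secondary index theorem
$$e^{an}=e^{top}$$
of \cite{APS2}. An odd-dimensional framed manifold bounds a stably complex
manifold $W$, and the class of $\int_W\Td$ in $\R/\Z$ can be read in two
ways. Bordism theory identifies it with Adams' $e$-invariant. The
Atiyah-Patodi-Singer theorem expresses it through an $\eta$-invariant.

Bunke and Naumann \cite{BN} found a tertiary analogue for a framed manifold
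$Z$ of even dimension $m>0$. They write $Z=\partial Y$ with $Y$ stably
complex, and form a power series $\eta^{an}$ from the $\eta$-invariants of
the Dirac operators on $Y$ which belong to the elliptic genus of level $N$.
A second series $\eta^{top}$ is defined by homotopy theory. Their main
theorem \cite[Theorem 4.2]{BN}, restated below as Theorem \ref{main}, says
that
\begin{equation}\label{equality}
\eta^{an}=\eta^{top}
\end{equation}
modulo modular forms, integral series and constants. It also says that this
invariant detects the quotient $F^2\pi^S_m/F^3\pi^S_m$ of the Adams-Novikov
filtration away from $N$.

Let us recall the existing arguments. In \cite{BN} each side of
(\ref{equality}) is compared with the $f$-invariant of Laures. This uses
elliptic homology \cite{La99}, the bordism theory of manifolds with corners
\cite{La00}, and the index theorem for manifolds with corners \cite{Bu09}.
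The detection statement is imported from Laures' injectivity theorems.
Later Bunke \cite{Bu14} placed the invariant in the theory of the universal
$\eta$-invariant \cite{Bu17}. He avoids analysis on corners by passing to
doubles. His comparison of analysis and topology goes through cycles over a
Moore space, Kasparov theory, Callias operators and $\Z/\ell$-index theory.

Our proof returns to the model above. Let $X$ be the double of $Y$, and let
$V\to X$ be the stable tangent bundle on one half and trivial on the other.
Since $MU_{odd}(BU)=0$, the pair $(X,V)$ bounds a pair $(W,V)$. In Section
\ref{relation} we show that
$$\eta^{an}=\Big[\int_W\Td(TW)\wedge\ch\, C(V)\Big]=\eta^{top}\ ,$$
where $C(V)$ is the series of bundles defining the genus. The first
equality is the ordinary Atiyah-Patodi-Singer theorem together with an
excision lemma. The second is obtained by glueing manifolds. No further
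index theorem and no analytic $K$-homology is needed, and the independence
of $\eta^{an}$ of all choices is a consequence.

The detection statement is proved in Sections \ref{kernel} and \ref{modp},
without recourse to Laures' theorems. It comes down to a calculation of
valuations in $\pi_*(MU\wedge K)/p$. Its inputs are Landweber's description
of the primitives of $MU_*/(p)$ and $MU_*/(p,v_1)$, and basic facts about
the modular curve. We use neither elliptic homology nor divided
congruences, and no $\mathrm{Ext}$-group is calculated.

Several ideas are borrowed. The double with a bundle which is trivial on one
half is taken from \cite[Section 5]{Bu14}. The manifold $W$ is a smoothed
version of the manifold with corners of \cite{La00}, and the integral
corresponds to Laures' characteristic number; see also \cite{Bod}. Bounding
a multiple of a cycle is the method of \cite{FM}, \cite[Section 9]{BN} and
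\cite{Bu17}. The excision lemma is a weak form of the glueing formula for
$\eta$-invariants. We prove the version needed here in Section
\ref{analysis}, by a rotation argument in the spirit of \cite{Bu95} and
\cite{BL}. The valuation calculation is a variant of Igusa's ramification
argument \cite{Ig}, \cite[Section 4.3]{Ka}. The link between bordism
cooperations and the Igusa tower is explained in \cite{HN}.

\section{The elliptic genus and $\eta^{an}$}\label{analytic}

This section fixes the notation and recalls the analytic invariant. It ends
with the one property of $\eta$-invariants on manifolds with boundary which
we shall use.

Fix $N\ge4$, a primitive $N$-th root of unity $\zeta$, and $m=2k-2>0$. Put
$R:=\Z[\frac1N,\zeta]$. Let $\cM_j\subset\C[[q]]$ be the space of
$q$-expansions of modular forms of weight $j$ for $\Gamma_1(N)$. Both
invariants take values in
$$U:=\frac{\C[[q]]}{\cM_k+R[[q]]+\C}\ .$$
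The elliptic genus $\phi$ of level $N$ has the characteristic series
$$\phi(x):=a(q)\,x\,\frac{\Theta(\zeta e^{-x})}{\Theta(e^{-x})}\ ,\qquad
\Theta(t):=(1-t)\prod_{j\ge1}(1-q^jt)(1-q^jt^{-1})\ ,$$
where $a(q)\in R[[q]]^\times$ is determined by $\phi(0)=1$. For a complex
vector bundle $V$ set
$$C(V):=a(q)^{\dim V}\,\Lambda_{-\zeta}V^*\prod_{j\ge1}
\Lambda_{-\zeta q^j}V^*\;\Lambda_{-\zeta^{-1}q^j}V\;S_{q^j}(V\oplus V^*)\ .$$
Each coefficient of this series is an $R$-linear combination of bundles
associated to $V$. Ranks, Chern forms and $\eta$-invariants are extended
linearly to such series. A connection on $V$ gives a form
$\ch\,C(\nabla^V)$. It is unchanged if a trivial bundle is added to $V$, and
it equals $1$ where $\nabla^V$ is trivial. In particular $C(V)$ has rank $1$.

Tangent bundles of stably complex manifolds are understood to be stabilized.
Let $M$ be compact and stably complex of dimension $2j$, with hermitian
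connections on $TM$ and on a bundle $V$. We write
$$\Phi(M,V):=\int_M\Td(\nabla^{TM})\wedge\ch\,C(\nabla^V)\in\C[[q]]\ .$$
The three summands in the denominator of $U$ arise as follows:
\begin{equation}\label{three}
\Phi(M,V)\in
\begin{cases}
\cM_j&\text{if }(V,\nabla^V)=(TM,\nabla^{TM}),\\
R[[q]]&\text{if $M$ is closed},\\
\C&\text{if $(V,\nabla^V)$ is trivial}.
\end{cases}
\end{equation}
In the first case the integrand is the characteristic form of the series
$\phi(x)$, whose $i$-th coefficient lies in $\cM_i$ \cite{HBJ}. The second
case is the Atiyah-Singer theorem, and the third is clear.

Let $Z$ be a closed stably framed $m$-manifold representing
$\alpha\in\pi^S_m$. Since $\pi_m^S$ is finite and $MU_m$ is torsion-free,
$Z$ bounds a stably complex manifold $Y$. Choose a Riemannian metric on $Y$
and a $Spin^c$-extension $\nabla^c$ of the Levi-Civita connection, both of
product type near $Z$. Choose also a hermitian metric and connection on $TY$
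which near $Z$ are given by the framing. Let $\Td(\nabla^c)$ be the index
density of the $Spin^c$-Dirac operator, and let $\widetilde\Td$ be the
transgression form with
$$d\,\widetilde\Td=\Td(\nabla^{TY})-\Td(\nabla^c)\ .$$

The $\eta$-invariants used in \cite{BN} are those of \cite{Bu09}, to which we
refer for the existence of tamings and of the integral (\ref{etadef}). Let
$E\to Y$ be a hermitian bundle with connection, trivialized near $Z$. Let $D$
be the Dirac operator twisted by $E$ on $\bar Y:=Y\cup Z\times[0,\infty)$.
A \emph{taming} gives a bounded selfadjoint operator $Q$ such that $D+Q$ is
invertible. It is the sum of two terms. The first has a smooth compactly
supported kernel. The second acts on the slices of the cylinder by
$Q_Z\otimes\id_E$, multiplied by a cut-off function equal to $1$ near
infinity. Here $Q_Z$ is a smoothing operator on $Z$, the same for all $E$.
Let $\chi$ be smooth, zero for $t\le1$ and one for $t\ge2$. Then
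\begin{equation}\label{etadef}
\eta(Y,E):=-\frac1{\sqrt\pi}\int_0^\infty
\Tr'\big(\partial_t\cA\;e^{-\cA^2}\big)\,dt\ ,\qquad
\cA:=tD+t\chi(t)Q\ ,
\end{equation}
where $\Tr'$ is the limit of the traces cut off along an exhaustion of
$\bar Y$.

\begin{ddd}[{\cite[Definition 8.1]{BN}}]
The analytic invariant of these data is
$$\eta^{an}:=\Big[\int_Y\widetilde\Td\wedge\ch\,C(\nabla^{TY})
-\eta(Y,C(TY))\Big]\in U\ .$$
\end{ddd}

On a closed manifold we take for $Q$ the projection onto $\ker D$. Then
(\ref{etadef}) equals $-\frac12(\eta_{APS}(D)+\dim\ker D)$. For an
even-dimensional compact $W$ with product geometry near its boundary, the
index theorem of \cite{APS1} therefore gives
\begin{equation}\label{aps}
\int_W\Td(\nabla^c)\wedge\ch(\nabla^E)+\eta(\partial W,E)\in\Z\ .
\end{equation}

\begin{lem}[Excision]\label{excision}
Let $X=Y\cup_ZY'$ be a closed $Spin^c$-manifold whose geometry extends that
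of $Y$. Let $E\to X$ be a hermitian bundle of rank $r$ which is trivialized,
with its connection, on a neighbourhood of $Y'$. Then for all tamings
$$\eta(Y,E)-r\,\eta(Y,\C)\equiv\eta(X,E)-r\,\eta(X,\C)\pmod\Z\ .$$
\end{lem}
The proof is given in Section \ref{analysis}.

\section{The invariant $\eta^{top}$ and the main theorem}\label{topological}

We now recall the homotopy theoretic side and state the theorem.

Let $\bMU$ be the cofibre of the unit $\epsilon:S\to MU$, and let
$\theta:MU\to K$ be the Todd orientation. Put
$$L:=\pi_*MU\ ,\qquad H:=\pi_*(MU\wedge MU)\ .$$
By the Pontrjagin-Thom construction $\pi_*\bMU$ is the bordism group of
stably complex manifolds with framed boundary. The ring $H$ is the bordism
ring of closed manifolds whose stable tangent bundle is split into two
complex summands. We record such a structure as a pair $(M,V)$ of a stably
complex manifold and a stable complex bundle, namely the first summand.
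The cycles for $\bMU\wedge MU$ are then compact pairs $(M,V)$ with $V$
trivialized over $\partial M$. The map
$\id\wedge\epsilon:\bMU\to\bMU\wedge MU$ sends $Y$ to $(Y,TY)$. Signs of
connecting maps are fixed so that they are given by taking boundaries,
oriented as in Stokes' theorem.

Define a ring homomorphism
$$\rho:H\otimes\Q=(L\otimes\Q)\otimes(L\otimes\Q)\to\C[[q]]\ ,\qquad
\rho(\ell\wedge\ell'):=\phi(\ell)\,\Td(\ell')\ .$$
For closed $M$ we have
\begin{equation}\label{rho}
\rho[M,V]=\Phi(M,V)\ .
\end{equation}
Indeed, both sides are bordism invariants. They agree on the pairs
$(M_0\times M_1,TM_0)$, which span $H\otimes\Q$. In particular
$\rho(H)\subseteq R[[q]]$.

As $L$ is even and torsion-free, $\pi_{m+1}\bMU\to\pi^S_m$ is an isomorphism.
Let $\hat\alpha=[Y]$ be the preimage of $\alpha$. It is a torsion element, so
it is the Bockstein of some $\tilde\alpha\in\pi_{2k}\bMU_{\Q/\Z}$. The group
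$\pi_*(\bMU\wedge MU)=H/(1\wedge L)$ is also even and torsion-free. Hence
\begin{equation}\label{xi}
(\id\wedge\epsilon)\tilde\alpha\in\pi_{2k}(\bMU_{\Q/\Z}\wedge MU)
=\big(H_{2k}/(1\wedge L_{2k})\big)\otimes\Q/\Z
\end{equation}
is represented by an element $\xi\in H_{2k}\otimes\Q$.

\begin{ddd}[{\cite[Definition 4.1]{BN}}]
We set $\eta^{top}(\alpha):=[-\rho(\xi)]\in U$.
\end{ddd}

Other choices change $\xi$ by an element of
$(L_{2k}\otimes\Q)\wedge1+H_{2k}+1\wedge(L_{2k}\otimes\Q)$. So
$\eta^{top}$ is a well-defined homomorphism by (\ref{three}) and (\ref{rho}).
In \cite{BN} the image of $\xi$ in $\pi_{2k}(\bMU_\Q\wedge MU)$ is called
$\bar\eta$. There the first factor is mapped through elliptic homology to
Tate homology, the second is mapped to $K$, and the resulting $q$-series are
added. On rational homotopy groups this is $\rho$ modulo constants, so the two
definitions are the same.

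The Adams-Novikov filtration $F^s\pi^S_m$ is the image of
$\pi_{m+s}(\bMU^{\wedge s})$. We have $\pi^S_m=F^2\pi^S_m$, because
$\pi_{m+1}(\bMU\wedge MU)=0$.

\begin{theorem}[Bunke-Naumann]\label{main}
Let $m>0$ be even and $N\ge4$.
\begin{enumerate}
\item For every $\alpha\in\pi^S_m$ and all choices made in Section
\ref{analytic} we have $\eta^{an}=\eta^{top}(\alpha)$ in $U$.
\item The kernel of this homomorphism is contained in
$F^3\pi^S_m+F^2\pi^S_m[N^\infty]$, where $[N^\infty]$ denotes the elements
annihilated by a power of $N$.
\end{enumerate}
\end{theorem}

\section{The relation between $\eta^{an}$ and $\eta^{top}$}\label{relation}

Here we prove the first part of Theorem \ref{main} by evaluating both
invariants on the same zero bordism.

Let $Y':=-Y$ and $X:=Y\cup_ZY'$. Let $V\to X$ be $TY$ over $Y$, extended
trivially over $Y'$ by means of the framing. The space $BU(r)$ has only
even cells and $L$ is even, so $MU_{m+1}(BU(r))=0$. Thus $X$ bounds a stably
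complex manifold $W$ over which $V$ extends. We extend the geometric
structures from $Y$ to $W$, with product form near $X$ and with $\nabla^V$
trivial near $Y'$.

\begin{prop}\label{an}
We have $\eta^{an}=[\Phi(W,V)]$.
\end{prop}
\proof
By Stokes' theorem and (\ref{aps}),
$$\Phi(W,V)\equiv\int_X\widetilde\Td\wedge\ch\,C(\nabla^V)-\eta(X,C(V))
\pmod{R[[q]]}\ .$$
The integral over $Y'$ is a constant. Since $C(V)$ has rank $1$, Lemma
\ref{excision} gives
$$\eta(X,C(V))\equiv\eta(Y,C(TY))+\eta(X,\C)-\eta(Y,\C)\pmod{R[[q]]}\ ,$$
and the last two terms are constants as well.
\hB

\begin{prop}\label{top}
We have $\eta^{top}(\alpha)=[\Phi(W,V)]$.
\end{prop}
\proof
Choose $n\ge1$ with $n\alpha=0$, and a framed manifold $Y_0$ bounding the
union $nZ$ of $n$ copies of $Z$. Since $L_{m+1}=0$, there is a stably complex
manifold $P$ with $\partial P=nY\cup_{nZ}(-Y_0)$. On $P$ we put $V:=TP$. Glue
$P$ to $n$ copies of $-W$ along $nY$ and round the corners. The bundles $V$
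fit together, and the result is trivialized over the remaining boundary,
which is made of $Y_0$ and $nY'$. Using $L_{m+1}=0$ again, we close this
boundary by a stably complex manifold $P'$ with trivial $V$. We obtain a
closed pair $(M,V)$ with
$$M=P\cup(-nW)\cup P'\ .$$

We claim that one can take $\xi=\frac1n[M,V]$. For a spectrum $B$, an element
of $\pi_{2k}(B;\Z/n)$ is a homotopy class in the cone of $n:B\to B$. It is
represented by a pair $(y,z)$ of a map $y:S^{2k-1}\to B$ and a null-homotopy
$z$ of $ny$, and its Bockstein is $[y]$. If $z'$ is a null-homotopy of $y$
itself, then sliding along $z'$ deforms $(y,z)$ into $(0,z\cup-nz')$. So in
this case the element is the reduction of $[z\cup-nz']\in\pi_{2k}B$.

Now $P$ is a zero bordism of $nY$ in the theory $\bMU$, since $Y_0$ is framed.
So $(Y,P)$ represents an element of $\pi_{2k}(\bMU;\Z/n)$ with Bockstein
$\hat\alpha$. We let $\tilde\alpha$ be its image under
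$\frac1n:\Z/n\to\Q/\Z$. In the theory $\bMU\wedge MU$ the pair $(W,V)$ is a
zero bordism of $(Y,TY)$, since $V$ is trivialized over $Y'$. Hence
$\id\wedge\epsilon$ maps $(Y,P)$ to the reduction of $[P\cup-nW,V]$. This
relative class is the image of $[M,V]\in H_{2k}$, because $V$ is trivial over
$P'$. The claim follows.

Choose connections on $M$ which extend the given ones on $nW$, with
$\nabla^V=\nabla^{TP}$ on $P$ and with $\nabla^V$ trivial near $P'$. The
rounding takes place where $\nabla^V$ is trivial, so it affects the integrals
only by constants. By (\ref{rho}),
$$-\rho(\xi)\equiv\Phi(W,V)-\frac1n\Phi(P,TP)-\frac1n\Phi(P',V)\pmod\C\ .$$
By (\ref{three}) the second term lies in $\cM_k$ and the third is constant.
\hB

Propositions \ref{an} and \ref{top} prove the first part of Theorem
\ref{main}.

\section{The kernel of $\eta^{top}$}\label{kernel}

In this section we reduce the second part of Theorem \ref{main} to a
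statement in characteristic $p$. For the standard structure of $H$ and of
$K_*MU$ we refer to \cite[Part II]{Ad}.

Let $A:=\pi_*(MU\wedge K)$, and let $u\in A_2$ be the Bott element. The
$L$-algebra $A$ is torsion-free and is generated by $(\id\wedge\theta)H$ and
$u^{\pm1}$. We define $\rho$ on $A\otimes\Q=(L\otimes\Q)[u^{\pm1}]$ by
$\rho(\ell u^j):=\phi(\ell)$. This is compatible with $\rho$ on $H$, so
$\rho(A)\subseteq R[[q]]$. The coaction
$$\psi:A\to H\otimes_LA=\pi_*(MU\wedge MU\wedge K)$$
inserts the unit in the middle. We put
$$\delta a:=\psi(a)-1\otimes a\quad(a\in A)\ ,\qquad
\partial\ell:=\ell\wedge1-1\wedge\ell\quad(\ell\in L)\ .$$
Then $\delta\ell=\partial\ell\otimes1$ and $\delta(u^j)=0$.

Let $p\nmid N$ be a prime and $\fp$ a prime of $R$ above $p$. The
localization $R_\fp$ is a discrete valuation ring with uniformizer $p$ and
fraction field $\Q(\zeta)$. Let $\kappa$ be its residue field. The subscripts
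$\fp$ and $\kappa$ on $L$, $H$, $A$ denote tensor products over $\Z$ with
$R_\fp$ and $\kappa$. All maps are extended linearly.

\begin{prop}\label{key}
\begin{enumerate}
\item The map $L_\kappa\to A_\kappa$ is injective.
\item Let $a\in A_\kappa$ have degree $2k$. Assume that
$\delta a\in H_\kappa\otimes1$, and that $\rho(a)\in\kappa[[q]]$ is the
reduction of an element of $\cM_k\cap R_\fp[[q]]$. Then $a\in L_\kappa$.
\end{enumerate}
\end{prop}

The first assertion is the Hattori-Stong theorem. Both are proved in Section
\ref{modp}. Since $H$ is free over $L$, the first implies that
$y\mapsto y\otimes1$ is injective on $H_\kappa$. Consequently
\begin{equation}\label{pure}
y\in H_\fp[\tfrac1p]\ ,\quad y\otimes1\in(H\otimes_LA)_\fp
\quad\Longrightarrow\quad y\in H_\fp\ .
\end{equation}

\noindent{\it Proof of the second part of Theorem \ref{main}.}\quad
Let $\mu:H\to L$ be the multiplication. After subtracting $1\wedge\mu(\xi)$
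from $\xi$ we have $\mu(\xi)=0$. Write
$\xi_{ij}\in\pi_{2k}(MU^{\wedge3})\otimes\Q$ for $\xi$ placed in the factors
$i<j$ among $0,1,2$. By (\ref{xi}), both $\xi_{01}$ and $\xi_{02}$ map to
$\tilde\alpha\wedge1\wedge1$ in $\pi_{2k}(\bMU_{\Q/\Z}\wedge MU\wedge MU)$.
So there is $\xi'\in H_{2k}\otimes\Q$ with
$\xi_{02}\equiv\xi_{01}+\xi'_{12}$ modulo integral classes. Multiplying the
factors $0$ and $1$ shows that $\xi'\equiv\xi$. Applying $\theta$ to the
factor $2$ we obtain
\begin{equation}\label{cocycle}
\delta\big((\id\wedge\theta)\xi\big)\equiv\xi\otimes1\pmod{H\otimes_LA}\ .
\end{equation}

Assume that $\eta^{top}(\alpha)=0$, say $\rho(\xi)=g+z+c$ with $g\in\cM_k$,
$z\in R[[q]]$ and $c\in\C$. The space $\cM_k$ has a basis in $\Q(\zeta)[[q]]$
\cite[Section 12.3]{DI}. Applying a $\Q(\zeta)$-linear projection
$\C\to\Q(\zeta)$ to all coefficients, we may therefore assume that
$c\in\Q(\zeta)$. Fix $\fp$ as above and put
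$$a:=(\id\wedge\theta)\xi-cu^k\in A_\fp[\tfrac1p]\ .$$
Let $j\ge0$ be minimal such that $p^ja=a'+\ell$ with $a'\in A_\fp$ and
$\ell\in L_\fp[\frac1p]$, both of degree $2k$. Then
\begin{align*}
\delta a'&\equiv(p^j\xi-\partial\ell)\otimes1
&&\pmod{p^j(H\otimes_LA)_\fp}\ ,\\
\rho(a')&\equiv p^jg-\phi(\ell)&&\pmod{p^jR_\fp[[q]]}\ .
\end{align*}
The first line and (\ref{pure}) give $p^j\xi-\partial\ell\in H_\fp$. The
second gives $p^jg-\phi(\ell)\in\cM_k\cap R_\fp[[q]]$. If $j\ge1$, then
Proposition \ref{key} applies to the reduction of $a'$. It yields
$a'\in L_\fp+pA_\fp$, contradicting the minimality of $j$. Hence $j=0$ and
$\xi-\partial\ell\in H_\fp$.

This says that the class of $\xi$ in the torsion group
$$(H_{2k}\otimes\Q)\big/\big(H_{2k}+\partial(L_{2k}\otimes\Q)\big)$$
vanishes after tensoring with $R_\fp$. As $R_\fp$ is faithfully flat over
$\Z_{(p)}$, its order is prime to $p$. This holds for all $p\nmid N$. So
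$N^s\xi-\partial\ell\in H_{2k}$ for some $s\ge0$ and some
$\ell\in L_{2k}\otimes\Q$.

Subtracting the image of $\ell$ from $N^s\tilde\alpha$, we get a lift of
$N^s\hat\alpha$ which is annihilated by $\id\wedge\epsilon$. It therefore
comes from $\pi_{2k+1}(\bMU_{\Q/\Z}\wedge\bMU)$. Taking the Bockstein, we see
that $N^s\hat\alpha$ comes from a torsion element of
$\pi_{2k}(\bMU\wedge\bMU)$. That element vanishes in the torsion-free group
$\pi_{2k}(\bMU\wedge\bMU\wedge MU)$, and so it lifts to
$\pi_{2k+1}(\bMU^{\wedge3})$. Thus $N^s\alpha\in F^3\pi^S_m$. Finally, as
$\pi_m^S$ is finite, $\alpha$ is the sum of a multiple of $N^s\alpha$ and an
element annihilated by a power of $N$.
\hB

\section{Mod $p$ primitives}\label{modp}

The purpose of this section is to prove Proposition \ref{key}. We work over
$\kappa$ and omit this subscript. Ideals and comodules are graded.

The $p$-series of the universal formal group law has the form $\sigma(x^p)$,
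where
$$\sigma(y)=v_1y+\dots\ ,\qquad\sigma(y)\equiv v_2y^p+\dots\pmod{v_1}\ ,$$
and the dots denote terms of higher order. We use the following theorem of
Landweber \cite{Lan}:
\begin{equation}\label{landweber}
\text{\it the primitives of $L$ are $\kappa[v_1]$, and those of $L/(v_1)$
are $\kappa[v_2]$.}
\end{equation}
A non-zero element of lowest degree in an invariant ideal is primitive. So
every non-zero invariant ideal of $L$ contains a power of $v_1$. In other
words, $L':=L[v_1^{-1}]$ is a simple comodule.

The next lemma collects what we need about elliptic curves.

\begin{lem}\label{supersingular}
There are a subfield $\cF\subset\kappa((q))$, a real valuation $w$ on
$\kappa((q))$ with $w(\cF^\times)=\Z$, and $h\in\kappa((q))^\times$ with the
following properties. Let $\cO$ be the valuation ring of $\cF$, and define a
ring homomorphism $\rho':A\to\kappa((q))$ by $\rho':=h^{-j}\rho$ in degree
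$2j$.
\begin{enumerate}
\item If $\bar g$ is the reduction of $g\in\cM_j\cap R_\fp[[q]]$, then
$h^{-j}\bar g\in\cO$. In particular $\rho'(L)\subseteq\cO$.
\item We have $w(\rho'(v_1))=1$ and $w(\rho'(v_2))=0$.
\end{enumerate}
\end{lem}
\proof
We use three classical facts. First, the modular curve $Y_1(N)$ over $R_\fp$
is smooth with geometrically connected fibres, and it carries a universal
elliptic curve with a point $\mathbf p$ of order $N$. Second, every
$g\in\cM_j\cap R_\fp[[q]]$ is the value at $(\mathrm{Tate}(q),\zeta,dt/t)$ of
a section of $\omega^j$ over $Y_1(N)$. For these see
\cite[Sections 8 and 12.3]{DI}. Third, the special fibre has supersingular
points. At such a point the formal group has height two and the Hasse
invariant has a simple zero \cite[Section 12.4]{KM}.

The Tate curve embeds the function field $\cF$ of the special fibre into
$\kappa((q))$. Let $w$ be any real extension of the order of vanishing at a
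supersingular point. Let $h$ be the $q$-expansion of a local generator of
$\omega$ at that point. This gives the first assertion.

For the second we identify the formal group law of $\phi$, as in \cite{Fr}.
Its exponential is $f=x/\phi(x)$. Put $t=e^x$. From
$\Theta(qt)=-t^{-1}\Theta(t)$ we see that $f^N$ is the function on the Tate
curve with divisor $N(1)-N(\zeta)$ and leading term $x^N$. Given a local
generator of $\omega$, the universal curve likewise has a unique function with
divisor $N(0)-N(\mathbf p)$ and leading coefficient $1$. As $N$ is invertible,
its normalized $N$-th root is a formal coordinate. Hence $\rho':L\to\cO$
classifies the formal group of the universal curve in this coordinate. So
$\rho'(v_1)$ is the Hasse invariant, and $\rho'(v_2)$ is a unit.
\hB

From now on we write $w(a)$ for $w(\rho'(a))$. Expand the class of the
universal line bundle in $(MU\wedge K)^0(\C P^\infty)$ as a series
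$b(x)=\sum_{i\ge0}b_ix^i$ in its $MU$-Euler class $x$. Then $b_0=1$,
$b_1=\pm u$, and \cite[Part II]{Ad}
$$A=\kappa[b_1^{\pm1},b_2,b_3,\dots]\ ,\qquad b(x+_{MU}x')=b(x)\,b(x')\ .$$
In particular $b(\sigma(x^p))=b(x)^p$. Comparing coefficients gives
\begin{equation}\label{frobenius}
b_l^p=\sum_{i=1}^l\sigma_{l,i}\,b_i\qquad(l\ge1)\ ,
\end{equation}
where $\sigma_{l,i}\in L$ is the coefficient of $y^l$ in $\sigma(y)^i$. We
have $\sigma_{l,l}=v_1^l$. Modulo $v_1$ we have $\sigma_{l,i}\equiv0$ for
$pi>l$, and $\sigma_{pi,i}\equiv v_2^i$. The case $l=1$ reads
$b_1^{p-1}=v_1$, so $A$ is an $L'$-algebra.

\begin{lem}\label{valuation}
For $l\ge1$ we have $w(b_l)\ge\frac1{(p-1)l}$, with equality if $l$ is a
power of $p$.
\end{lem}
\proof
The case $l=1$ follows from $b_1^{p-1}=v_1$. We argue by induction. Let
$l\ge2$ and $\gamma:=\frac p{(p-1)l}$, so that $\gamma\le1$. Equation
(\ref{frobenius}) is monic in $b_l$, hence $w(b_l)\ge0$. On its right-hand
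side the terms with $pi>l$, including the term $v_1^lb_l$, have valuation
$>1$. The terms with $pi<l$ have valuation $\ge\frac1{(p-1)i}>\gamma$. The
term with $pi=l$, if present, has valuation $w(b_{l/p})\ge\gamma$, with
equality if $l$ is a power of $p$. So $p\,w(b_l)\ge\gamma$, with equality in
that case.
\hB

\noindent{\it Proof of Proposition \ref{key}.}\quad
Let $G_l\subseteq A$ be the $L'$-span of $b_0,\dots,b_l$, and put
$G_{-1}:=0$. The two $MU$-Euler classes over $MU\wedge MU$ differ by terms of
order at least two. Therefore
$\delta b_l\in\sum_{i<l}H\otimes b_i$. So $G_l$ is a subcomodule, and
$G_l/G_{l-1}$ is, up to a shift, a quotient of the simple comodule $L'$.
Since $G_0\ne0$, the map $L'\to G_0$ is an isomorphism. This proves the first
assertion.

The functional equation of $b$ shows that $b_ib_j-\binom{i+j}ib_{i+j}$ lies in
$G_{i+j-1}$. So $\bigcup_lG_l$ is a ring. It contains
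$b_1^{-1}=v_1^{-1}b_1^{p-2}$, and hence equals $A$. For $i=\sum_je_jp^j$ with
digits $0\le e_j<p$ put
$$\beta_i:=\prod_jb_{p^j}^{\,e_j}\ .$$
The multinomial coefficient $i!/\prod_j(p^j!)^{e_j}$ is prime to $p$, so
$\beta_i\in\kappa^\times b_i+G_{i-1}$. If $e_0=p-1$, then
$\beta_i=v_1\beta_{i-p+1}$. Thus $G_l$ is spanned by the $\beta_i$ with
$i\le l$ and $i\in I:=\{i\ge0\mid e_0\ne p-1\}$. By Lemma \ref{valuation} the
numbers
$$w(\beta_i)=\frac1{p-1}\sum_je_jp^{-j}\ ,\qquad i\in I\ ,$$
are distinct and lie in $[0,1)$. Since $w(\cF^\times)=\Z$, the elements
$\rho'(\beta_i)$, $i\in I$, are linearly independent over $\cF$.

Now let $a$ be as in the second assertion. By Lemma \ref{supersingular} we
have $\rho'(a)\in\cO$. Suppose that $a\in G_l\setminus G_{l-1}$ for some
$l\ge1$. Then $l\in I$. The class of $a$ is a non-zero primitive of the simple
comodule $G_l/G_{l-1}$, so it generates this $L'$-module. Hence
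$\beta_l\in L'a+G_{l-1}$. Applying $\rho'$, and using $\beta_0=1$, we find that
$\rho'(\beta_l)$ is an $\cF$-linear combination of the $\rho'(\beta_i)$ with
$i\in I$ and $i<l$. This is impossible. So $a\in G_0=L'$.

If $a\notin L$, write $a=c/v_1^j$ with $j\ge1$ and $c\in L\setminus(v_1)$.
Then $\partial c\otimes1=v_1^j\,\delta a\in v_1H\otimes1$. By the first
assertion $\partial c\in v_1H$, that is, $c$ is primitive in $L/(v_1)$. By
(\ref{landweber}), $c$ is congruent modulo $v_1$ to a non-zero scalar multiple
of a power of $v_2$. So $w(c)=0$ and $w(a)=-j<0$, which contradicts
$\rho'(a)\in\cO$.
\hB

\section{Analysis of the excision formula}\label{analysis}

It remains to prove Lemma \ref{excision}. We shall see that its two sides are
related by a compactly supported perturbation whose local contribution
vanishes.

Let $\cS$ denote the spinor bundles, and consider
\begin{align*}
\cH&:=L^2(\bar Y,\cS\otimes E)\oplus L^2(X,\cS\otimes\C^r)\ ,\\
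\cH'&:=L^2(\bar Y,\cS\otimes\C^r)\oplus L^2(X,\cS\otimes E)\ .
\end{align*}
Let $D,Q$ and $D',Q'$ be the Dirac operators and tamings on these spaces. For
$\C^r$ we use $r$ copies of the taming for $\C$. Let $\eta$ and $\eta'$ be the
corresponding integrals (\ref{etadef}). We must show that $\eta-\eta'\in\Z$.

Choose a product collar $Z\times[-\varepsilon,0]\subset Y$, with coordinate
$\tau$, on which $E$ is trivialized. Let $\vartheta(\tau)$ be a smooth function
equal to $\pi/2$ near $-\varepsilon$ and to $0$ near $0$. Over the two copies
of $Y$ in $\bar Y\sqcup X$ a section is a pair $(f_1,f_2)$, and we put
$J(f_1,f_2):=(-f_2,f_1)$. Define a unitary $\cU:\cH'\to\cH$ as $e^{\vartheta J}$
over the collar, as $J$ over the rest of $Y$, and as the identity elsewhere.
Then
$$\cU D'\cU^*=D+B\ ,\qquad\cU Q'\cU^*=Q+Q_1\ ,\qquad
B=-\vartheta'(\tau)\,c(\partial_\tau)\,J\ ,$$
where $c$ is the Clifford multiplication. Since $Q$ and $Q'$ are built from the
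same $Q_Z$, the operator $Q_1$ is supported in a compact set, and so is $B$.
Conjugation by $\cU$ preserves $\Tr'$. Put
$$\cA:=t(D+sB)+t\chi(t)(Q+sQ_1)\ ,\qquad0\le s\le1\ ,\quad t>0\ ,$$
and denote its partial derivatives by subscripts.

The operators $B,Q,Q_1$ are bounded on all Sobolev spaces. Hence for $v>0$ the
operator $e^{-v\cA^2}$ maps $L^2$ to every Sobolev space, and its product with
a compactly supported operator such as $\cA_s$ is of trace class. By Duhamel's
formula $\partial_s(\cA_te^{-\cA^2})$ is of trace class, with trace
$$\Tr\big(\cA_{st}e^{-\cA^2}\big)-\int_0^1\Tr\big(\cA_t\,e^{-v\cA^2}
(\cA\cA_s+\cA_s\cA)\,e^{-(1-v)\cA^2}\big)\,dv\ .$$
By cyclicity of the trace and the substitution $v\mapsto1-v$, this expression
is symmetric in the subscripts $s$ and $t$. So it equals
$\partial_t\Tr(\cA_se^{-\cA^2})$. As $\Tr'=\Tr$ on operators of trace class,
integration over $s$ and $t$ gives
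$$\eta-\eta'=\lim_{t\to\infty}g(t)-\lim_{t\to0}g(t)\ ,\qquad
g(t):=\frac1{\sqrt\pi}\int_0^1\Tr\big(\cA_se^{-\cA^2}\big)\,ds\ .$$

For $t\le1$ the integrand is $t\Tr(Be^{-t^2(D+sB)^2})$. By finite propagation
speed we may calculate it on $Z\times\R$, up to an error $O(t^\infty)$ which is
uniform in $s$. There $D+sB=e^{s\vartheta J}De^{-s\vartheta J}$, and $D$ acts
in the same way on both components. So on the diagonal the heat kernel acts
as the identity in the factor $\C^2$ on which $J$ operates. Since
$\operatorname{tr}J=0$, its trace against $B$ vanishes. Thus $g(t)\to0$ as
$t\to0$.

For $t\ge2$ we have $\cA=tT(s)$ with $T(s):=D+Q+s(B+Q_1)$. The operators $T(0)$
and $T(1)$ are invertible. Every $T(s)$ is Fredholm, being a relatively compact
perturbation of $T(0)$. The limit of $g$ is the spectral flow of this path
(compare \cite{Ge}). We check directly that it is an integer.

Divide $[0,1]$ into intervals $[s_i,s_{i+1}]$ on each of which there is
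$\lambda>0$ such that $\pm\lambda$ avoids the spectrum of $T(s)$ and the
spectral projection $\Pi(s)$ for $[-\lambda,\lambda]$ has constant finite rank.
On such an interval $1-\Pi(s)$ contributes $O(te^{-t^2\lambda^2})$ to $g(t)$.
The contribution of $\Pi(s)$ is
$$\Big[\tfrac12\Tr\big(\operatorname{erf}(tT(s))\,\Pi(s)\big)
\Big]_{s_i}^{s_{i+1}}\ .$$
As $t\to\infty$ this tends to half the change of the signature of $T(s)$ on the
image of $\Pi(s)$. Modulo $\Z$ that number is
$\frac12\big(\dim\ker T(s_{i+1})-\dim\ker T(s_i)\big)$. The sum over $i$
telescopes to zero. Hence $\eta-\eta'\in\Z$.
\hB

This completes the proof of Theorem \ref{main}.

\end{document}
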